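\documentclass[12pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wn}[1]{[\![\,#1\,]\!]}
\newcommand{\step}{\par\smallskip\noindent$\bullet$~}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{\bf A wall term restoring optimal convergence\\
for the vorticity-velocity-pressure Stokes problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf\large Abstract}

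\noindent
We study the mixed method with N\'ed\'elec vorticity and Raviart-Thomas velocity of degree $r$ for the
Stokes problem and the vector Laplacian with no-slip walls, in two and three dimensions. In the plane it
includes the stream function-vorticity method. Its vorticity and pressure are known to converge with
order $r-1/2$ only. We remove this loss by adding one sparse symmetric term supported on the wall. The
spaces and the interior equations are unchanged. The simplest version has no parameter and gives order
$r$ for all unknowns on every Lipschitz polytope. With a wider stencil along the wall and complete
polynomials, the vorticity converges with order $r+1$ if $r\ge2$, and with any order below $2$ if $r=1$.
Corner and edge singularities are covered: for every Lipschitz polyhedron and every smooth force, the
lowest-order scheme on graded meshes with $N$ elements has error $\mathcal O(N^{-1/3})$.

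\bigskip\noindent
{\bf AMS (MOS) classification}: 65N30, 65N12, 76D07.

\section{Introduction}

\subsection{Motivations}

Let $\Omega\subset\R^d$, $d=2$ or $3$, be a bounded connected Lipschitz polytope of arbitrary topology,
with boundary $\Gamma$. A slow viscous flow in $\Omega$ can be discretized with the vorticity in
$H(\curl)$, the velocity in $H(\dv)$ and the pressure in $L^2$ (N\'ed\'elec \cite{Ne}, Dubois \cite{Du}).
This extends the marker-and-cell scheme to simplicial meshes, and the computed velocity is exactly
divergence free. In the plane one recovers the method of Ciarlet-Raviart \cite{CR}. With slip conditions
the scheme converges at the optimal rate. With the no-slip condition it does not: on unstructured meshes
the lowest-order vorticity has an $L^2$ error of order $\sqrt h$, and its wall values do not converge.

Dubois, Sala\"un and Salmon \cite{DSS} traced this defect to the discrete harmonic functions. By
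computing them on refined meshes, one for each boundary vertex, they obtained essentially first order for
linear elements on convex polygons. They left two questions: whether the vorticity can be shown to
converge with order two, and how to treat the vorticity-velocity-pressure scheme, which is the one
available in three dimensions. For that scheme, with elements of degree $r$, the best known order is
$r-1/2$. It is due to Arnold-Falk-Gopalakrishnan \cite{AFG} in the plane and to Hiptmair-Yu-Yu \cite{HYY}
in space.

We prove that a local correction on the wall is enough, in both dimensions and for every degree. For the
lowest-order elements it consists in adding to the vorticity mass matrix the form
\begin{equation}\label{low}
 s(\omega,\tau)=\sum_{(F,F')}(\rho_F+h_F)^3\,|F|\;[\curl\omega\cdot n]\;[\curl\tau\cdot n].
\end{equation}
The sum runs over adjacent mesh faces lying in the same flat side of $\Gamma$, the brackets are the jumps
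from $F$ to $F'$, $h_F$ is the diameter of $F$, and $\rho_F$ is its distance to the corners or edges of
$\Omega$. The results are as follows.
\begin{itemize}
\item With \eqref{low}, or its analogue of degree $r$, smooth solutions are approximated with order $r$
in vorticity, velocity and pressure, on quasi-uniform meshes of any $\Omega$ (Theorem \ref{th:smooth}).
\item With a wider stencil and $r\ge2$, all the losses found in \cite{AFG} on convex polygons disappear.
In particular the order of the vorticity rises from $r-1/2$ to $r+1$ in $L^2$, and from $r-3/2$ to $r$ in
$H^1$ (Theorem \ref{th:convex}). The order $r+1$ holds on any polygon or polyhedron, for complete
polynomials, if the mesh is graded towards the corners or edges (Theorem \ref{th:smooth}). For $r=1$ we
reach every order below $2$, but not $2$ itself.
\item On suitably graded meshes the same $L^2$ orders hold for every smooth force, whatever the
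singularities of the solution (Theorem \ref{th:sing}).
\end{itemize}
The wall term forces discrete harmonic functions to be smooth along the wall on a length much larger than
the mesh size. The given mesh then resolves them, and they are almost harmonic without any refinement
(Theorem \ref{th:harm}). Part of the no-slip constraint is relaxed in this way, and we show that what
remains still controls the velocity in a discrete $H^1$ norm (Theorem \ref{th:infsup}).

\subsection{Notation}

For $d=3$ we set $\rot=\curl$. For $d=2$ vorticities are scalar,
$\curl\tau=(\partial_2\tau,-\partial_1\tau)$ and $\rot v=\partial_1v_2-\partial_2v_1$. The outward normal
is $n$, and $H_0(\dv)$ is the subspace of $H(\dv,\Omega)$ where $v\cdot n=0$. We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the product and norm of $L^2(\Omega)$, and $\|\cdot\|_D$ for the $L^2$ norm on the part of
$D$ where the function is defined. Polynomials of degree at most $j$ form the space $\PP_j$. The
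\emph{sides} of $\Omega$ are the flat pieces of $\Gamma$. The set $\mathcal S$ is the union of their
relative boundaries, and $\rho(x)=\dist(x,\mathcal S)$ for $x\in\R^d$.

We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ when also $b\lesssim a$. The constant may depend on
$\Omega$, on the fixed parameters of the scheme and on the constants of the mesh family, but not on $h$.

\section{The Stokes problem}

Given $f\in L^2(\Omega)^d$ and $t\in\{0,1\}$, we look for $u\in H^1_0(\Omega)^d$ and $p\in L^2(\Omega)$ of
mean zero such that
\begin{equation}\label{pb}
 \omega=\rot u,\qquad \curl\omega+\nabla p=f,\qquad \dv u+t\,p=0 .
\end{equation}
This is the Stokes problem if $t=0$, and the Dirichlet problem for the vector Laplacian if $t=1$.

Take a shape-regular simplicial mesh of $\Omega$, with elements $K$ of diameter $h_K$, and an integer
$r\ge1$. The space $Q_h$ consists of the piecewise $\PP_{r-1}$ functions of mean zero. The space $W_h$ is
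the Raviart-Thomas space with shape functions $\PP_{r-1}^d+x\PP_{r-1}$, and $V_h=W_h\cap H_0(\dv)$. The
space $\Sigma_h$ is the Lagrange space of degree $r$ if $d=2$, and the N\'ed\'elec space of degree $r$, of
either kind, if $d=3$. Its $L^2$ approximation order is
\[
 r^*=r\ \text{ for the first N\'ed\'elec kind},\qquad r^*=r+1\ \text{ otherwise}.
\]
With $b(\tau,q;v)=(\curl\tau,v)-(q,\dv v)$, we consider the following scheme: find
$(\omega_h,p_h,u_h)\in\Sigma_h\times Q_h\times V_h$ such that
\begin{equation}\label{scheme}
\left\{\begin{aligned}
 (\omega_h,\tau)+s(\omega_h,\tau)+t(p_h,q)&=b(\tau,q;u_h)&&\forall(\tau,q)\in\Sigma_h\times Q_h,\\
 b(\omega_h,p_h;v)&=(f,v)&&\forall v\in V_h .
\end{aligned}\right.
\end{equation}

The classical method is the case $s=0$. For $d=2$, $t=0$ and simply connected $\Omega$, $u_h$ is the curl of
a discrete stream function, and the order $1/2$ for $r=1$ goes back, up to a logarithm, to Scholz
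\cite{Sch}. The order $r-1/2$ of \cite{AFG,HYY} is the one seen in computations; see also \cite{DSS2}.

Several remedies are known, mostly in the plane. Starting from the formulation of Bernardi-Girault-Maday
\cite{BGM}, one can put accurate harmonic functions in the vorticity space. They are obtained by
refinement in \cite{DSS}, and by layer potentials in Abboud-Sala\"un-Salmon \cite{ASS}, where orders from
$3/2$ to $2$ are proved. Both constructions are nonlocal. The closest work to ours is that of
Amara-Dabaghi \cite{AD}. They reach order $r$ in the plane by penalizing jumps of the normal derivative of
the vorticity on all interior edges. Three-field versions with other spaces are given in \cite{ACT,ACT2}.
Lamichhane \cite{La} proposes instead a weak boundary condition on the stream function, also aiming at
order $r$. We take from \cite{AD} the idea of penalizing jumps, and from \cite{DSS} the idea of making
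discrete harmonic functions almost harmonic. To our knowledge it was not known that a local term on the
wall achieves this, nor that it can raise the order beyond $r$.

We shall use the following standard facts \cite{ABDG,BBF}. Let $I$ and $\Pi$ be the canonical interpolation
operators onto $\Sigma_h$ and $W_h$. Let $\pi$ be the $L^2$ projection onto piecewise $\PP_{r-1}$
functions, in $\Omega$ or on $\Gamma$. Then
\begin{equation}\label{commute}
 \curl I=\Pi\curl,\qquad \dv\Pi=\pi\dv,\qquad(\Pi z)\cdot n=\pi(z\cdot n).
\end{equation}
The operators are defined whenever the right-hand sides below are finite, and
\begin{equation}\label{interp}
\begin{gathered}
 \|z-\Pi z\|_K\lesssim h_K^j|z|_{H^j(K)}\qquad(1\le j\le r),\\
 \|z-\Pi z\|_K\lesssim h_K^{1/2}|z|_{H^{1/2}(K)}+h_K\|\dv z\|_K,\\
 \|\phi-I\phi\|_K\lesssim h_K|\phi|_{H^1(K)}+h_K^2|\curl\phi|_{H^1(K)} .
\end{gathered}
\end{equation}
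On each element $I$ and $\Pi$ are bounded in the maximum norm. Subtracting a constant from a smooth
function $\chi$, we get for $v\in W_h$ and $\tau\in\Sigma_h$ the superapproximation estimates
\begin{equation}\label{super}
\begin{gathered}
 \|\chi v-\Pi(\chi v)\|_K\lesssim h_K\sup\nolimits_K|\nabla\chi|\;\|v\|_K,\\
 \|\chi\curl\tau-\curl I(\chi\tau)\|_K\lesssim\sup\nolimits_K|\nabla\chi|\;\|\tau\|_K .
\end{gathered}
\end{equation}

\section{Discretization with a wall term}

\subsection{Meshes}

\begin{defi}[Graded meshes]
Fix $\mu\in(0,1]$. For $0<h\le1$ set
\[
 \ell_0=h^{1/\mu},\qquad \ell=\rho+\ell_0,\qquad \eps=h\,\ell^{-\mu}\le1,\qquad \hh=\eps\,\ell .
\]
We assume that $h_K\simeq\hh(x)$ for every element $K$ and every $x\in K$.
\end{defi}

For $\mu=1$ these are the quasi-uniform meshes. For $\mu<1$ they are the usual meshes graded towards
$\mathcal S$ \cite{BKP}; the rest of the wall is not refined. The set $\{\rho<a\}\cap\Omega$ has measure
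$\lesssim a^2$, so the number $N$ of elements satisfies
\begin{equation}\label{count}
 N\simeq h^{-d}\qquad\text{if $d=2$, or if $d=3$ and $\mu>1/3$.}
\end{equation}

The proofs use covers of Whitney type. Let $\lambda=\rho+L\ell_0$ with $1\le L\le1/\ell_0$, so that
$\lambda=\ell$ if $L=1$. A \emph{$\lambda$-cover} is a family of balls $B$ of radius $\lambda_B$ with these
properties: the balls $\frac34B$ cover $\overline\Omega$, the balls $3B$ have bounded overlap,
$\lambda\simeq\lambda_B$ on $3B$, and each $B$ is of one of three types.
\begin{itemize}
\item \emph{Interior}: $3B\subset\Omega$.
\item \emph{Flat}: $B$ is centred on $\Gamma$, $3B$ does not meet $\mathcal S$, and $3B\cap\Omega$ is a
half-ball.
\item \emph{Singular}: $\lambda\le4L\ell_0$ on $3B$.
\end{itemize}
Such covers exist, with constants independent of $L$. Indeed, for $x\in\Gamma\setminus\mathcal S$ the set
$\Omega\cap B(x,c_0\rho(x))$ is a half-ball, where $c_0>0$ depends only on $\Omega$. Fix $c\ll c_0$. To a
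point $x\in\overline\Omega$ with $\rho(x)\le L\ell_0$ attach $B(x,\lambda(x)/8)$. To any other point attach
$B(x,c\rho(x)/3)$ if $\dist(x,\Gamma)\ge c\rho(x)$, and otherwise the ball of radius $2c\rho(x)$ centred at
a nearest point of $\Gamma$. Then keep a maximal set of points separated by a small multiple of $\lambda$.

We denote by $(\varphi_B)$ a subordinate partition of unity on $\overline\Omega$ with
$|\nabla\varphi_B|\lesssim1/\lambda_B$, and we set
\[
 \Wn{\phi}_\lambda^2=\sum_B\lambda_B^d\,\sup_{B\cap\overline\Omega}|\phi|^2 .
\]

\subsection{Formulation}

Fix an integer $m\ge r$ and a real number $\beta$ with
\[
 \frac r{m+3/2}\le\beta<\frac r{r+1},\qquad\text{and put}\quad\theta=\eps^\beta .
\]
The wall term will smooth on the length $\theta\ell$. A \emph{wall face} is a $(d-1)$-simplex of the mesh
contained in $\Gamma$. For a vorticity $\tau$ we write $g(\tau)=\curl\tau\cdot n$ on $\Gamma$. In the plane
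this is the tangential derivative. If $\tau\in\Sigma_h$, it is piecewise $\PP_{r-1}$.

\begin{defi}[Wall term]\label{def:s}
Choose a set of \emph{active} wall faces containing all those at distance at least $L_0\ell_0$ from
$\mathcal S$, where $L_0$ is fixed. To each active $F$ associate a connected union $\Delta_F\supset F$ of
wall faces of the same side, of diameter $\lesssim h_F$, on which $\ell$ varies by a bounded factor.
Associate also a linear map $R_F$ from piecewise $\PP_{r-1}$ functions on $\Delta_F$ to polynomials of degree
$m-1$ on the hyperplane of $F$, such that
\begin{equation}\label{rec}
 \pi R_Fg=g\ \text{on }F,\qquad R_F\pi P=P\ \ \forall P\in\PP_{m-1},\qquad
 \|R_Fg\|_F\lesssim\|g\|_{\Delta_F}.
\end{equation}
With constants $\gamma_F\simeq\ell^3\theta^{2m+3}\eps^{-2m}$ on $F$, we define
\[
 s(\sigma,\tau)=\sum_{(F,F')}\gamma_F\int_F\big(R_Fg(\sigma)-R_{F'}g(\sigma)\big)
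 \big(R_Fg(\tau)-R_{F'}g(\tau)\big).
\]
The sum runs over the ordered pairs of active faces of the same side that share a $(d-2)$-simplex. We set
$|\tau|_s^2=s(\tau,\tau)$ and $\|\tau\|_\Sigma^2=\|\tau\|^2+|\tau|_s^2$.
\end{defi}

The \emph{basic scheme} is the choice $m=r$, $\beta=r/(r+3/2)$. All faces are active, $\Delta_F=F$, $R_Fg$
is the polynomial $g|_F$, and $\gamma_F=(\rho_F+h_F)^3\simeq\ell^3$. For $r=1$ this is \eqref{low}. It has
the form of a ghost penalty \cite{Bu}, placed on the wall and given an unusually large weight.

For $m>r$, let $\Delta_F$ be the union of the wall faces within distance $Mh_F$ of the centre of $F$. If
$M$, and then $L_0$, are large enough, this patch lies in one side and
$\|P-\pi P\|_{\Delta_F}\le\frac12\|P\|_{\Delta_F}$ for $P\in\PP_{m-1}$. Let $P$ minimize
$\|g-\pi P\|_{\Delta_F}$ over $\PP_{m-1}$. The sum of $P$ and the polynomial $(g-\pi P)|_F$ defines a map
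$R_F$ satisfying \eqref{rec}.

Two exponents govern the results:
\begin{equation}\label{alpha}
 \nu=\min\{1,\;r-\beta(r+1)\}>0,\qquad
 \alpha=\min\{r^*,\;\beta(m+3/2),\;r+\nu\}\ge r .
\end{equation}

\begin{rem}\label{rem:par}
The basic scheme has $\alpha=r$. Suppose $r^*=r+1$. For $r\ge2$, the choice $\beta=(r-1)/(r+1)$ and
$m+3/2\ge(r+1)^2/(r-1)$ gives $\alpha=r+1$. For $r=1$, the choice $\beta=4/(2m+7)$ gives
$\alpha=2-8/(2m+7)$.
\end{rem}

\begin{rem}
The form $s$ couples only neighbouring wall unknowns of the vorticity, and it does not involve $f$. For
$t=0$ we still have $\dv u_h=0$, and adding a gradient to $f$ changes only $p_h$.
\end{rem}

\subsection{Interpolation error}

For $\tau\in C^{m+1}(\overline\Omega)$ we set
\[
 \mathcal I(\tau)=\|\tau-I\tau\|+\|\ell^{1/2}(\tau-I\tau)\|_\Gamma+\|\hh\curl(\tau-I\tau)\|+|I\tau|_s .
\]

\begin{prop}[Estimates of the wall term]\label{pr:int}
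For $\tau\in C^{m+1}(\overline\Omega)$ and $\sigma\in\Sigma_h$ we have, uniformly in $L$,
\begin{gather}
 \mathcal I(\tau)\lesssim\Wn{\hh^{r^*}|D^{r^*}\tau|+\theta^{m+3/2}\ell^{m+1}|D^{m+1}\tau|}_\ell,\label{int1}\\
 \|I\tau\|_\Sigma\lesssim\Wn{|\tau|+\lambda^{m+1}|D^{m+1}\tau|}_\lambda,\label{int2}\\
 |\sigma|_s\lesssim\|(\theta/\eps)^{m+3/2}\sigma\|.\label{int3}
\end{gather}
\end{prop}

\begin{proof}
Let $K_F$ be the element containing the wall face $F$, and put $\Delta_F=F$ if $F$ is not active. For
continuous $\phi$,
\begin{equation}\label{sup}
 \sum_K|K|\sup_K|\phi|^2+\sum_F|F|\sup_{\Delta_F\cup K_F}\lambda|\phi|^2\lesssim\Wn{\phi}_\lambda^2 .
\end{equation}
To see this, assign each term to a ball $B$ in which its supremum is attained. The elements and faces
assigned to $B$ lie within distance $\lesssim\lambda_B$ of $B$. Their total measures are therefore
$\lesssim\lambda_B^d$ and $\lesssim\lambda_B^{d-1}$.

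By \eqref{commute}, $g(I\tau)=\pi g(\tau)$. By \eqref{rec}, $(R_F-R_{F'})\pi$ vanishes on $\PP_{m-1}$.
Taylor's formula then gives
\[
 |I\tau|_s^2\lesssim\sum_F|F|\,\sup_{\Delta_F}\,(\theta\ell)^{2m+3}|D^{m+1}\tau|^2 .
\]
On $K$ we also have $|I\tau|\lesssim\sup_K|\tau|$ and
$|\tau-I\tau|+h_K|\nabla(\tau-I\tau)|\lesssim h_K^{r^*}\sup_K|D^{r^*}\tau|$. So \eqref{int1} and
\eqref{int2} follow from \eqref{sup} and $\theta\ell\le\lambda$. Finally, \eqref{int3} follows from
\eqref{rec} and the inverse inequality $\|g(\sigma)\|_F\lesssim h_F^{-3/2}\|\sigma\|_{K_F}$.
\end{proof}

\section{Discrete harmonic functions}

A pair $(\tau,q)\in\Sigma_h\times Q_h$ is \emph{discrete harmonic} if $b(\tau,q;v)=0$ for all $v\in V_h$.
This is a discrete form of $\curl\tau+\nabla q=0$, which in the plane is the Cauchy-Riemann system. We want
to bound $b(\tau,q;z)$ when $z$ is not discrete.

We write $B_a$ for the ball of radius $a$ centred at the origin, and $\Gamma_a=\Gamma\cap B_a$. The first
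lemma concerns a dilated copy of the mesh. Its proof follows Nitsche-Schatz \cite{NS}; a related inequality
is central in \cite{HYY}.

\begin{lemma}[Caccioppoli inequality]\label{le:cacc}
Fix $1\le a<a'\le2$. Assume that the elements meeting $B_2$ have diameter $\lesssim\delta$, with $\delta$
small. Let $e\in W_h$ satisfy $e\cdot n=0$ on $\Gamma_{a'}$, and let $q$ be piecewise $\PP_{r-1}$. If
$(e,v)-(q,\dv v)=(G,v)$ for all $v\in V_h$ supported in $B_{a'}$, then
\[
 \|e\|_{B_a}\lesssim\|q\|_{B_{a'}}+\|\dv e\|_{B_{a'}}+\|G\|_{B_{a'}}+\delta\|e\|_{B_{a'}} .
\]
\end{lemma}

\begin{proof}
Take a cutoff $\chi$ equal to $1$ on $B_a$ and supported in $B_{(a+a')/2}$, and let $v=\Pi(\chi^2e)$. By
\eqref{super},
$\|\chi^2e-v\|_K\lesssim\delta\sup_K|\chi|\,\|e\|_K\lesssim\delta\|\chi e\|_K+\delta^2\|e\|_K$. With all
norms taken on $B_{a'}$,
\begin{align*}
 \|\chi e\|^2&=(e,\chi^2e-v)+(q,\dv(\chi^2e))+(G,v)\\
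 &\lesssim\big(\delta\|e\|+\|G\|\big)\big(\|\chi e\|+\delta\|e\|\big)+\|q\|\big(\|\chi e\|+\|\dv e\|\big).
\end{align*}
Young's inequality gives the result.
\end{proof}

\begin{theorem}[Discrete harmonics are almost harmonic]\label{th:harm}
Let $(\tau,q)\in\Sigma_h\times Q_h$ and $G\in L^2(\Omega)^d$ satisfy $b(\tau,q;v)=(G,v)$ for all
$v\in V_h$. Then
\begin{equation}\label{harm1}
 \|\theta\ell\curl\tau\|\lesssim\|\tau\|_\Sigma+\|q\|+\|\ell G\| .
\end{equation}
If $G=0$, then $\|q\|\lesssim\|\tau\|$ and
\begin{equation}\label{harm2}
 |b(\tau,q;z)|\lesssim\|\tau\|_\Sigma\,\big\|\eps^\nu\big(\ell^{-1}|z|+|\dv z|\big)\big\|
 \qquad\forall z\in H_0(\dv).
\end{equation}
\end{theorem}

\begin{rem}
Without the wall term, the inverse inequality gives \eqref{harm2} with $\eps^{-1}$ in place of $\eps^\nu$.
The estimate \eqref{harm2} plays the part that Theorem 3 of \cite{DSS} plays for refined meshes.
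\end{rem}

\begin{proof}
Put $w=\curl\tau$ and $g=g(\tau)$.

\step\emph{The pressure.} Let $G=0$. Choose $y\in H^1_0(\Omega)^d$ with $\dv y=q$ and
$\|y\|_{H^1}\lesssim\|q\|$. Since $\|\hh w\|\lesssim\|\tau\|$,
\[
 \|q\|^2=(w,\Pi y)=(\tau,\rot y)+(w,\Pi y-y)\lesssim\|\tau\|\,\|q\| .
\]

\step\emph{Localization.} Take an $\ell$-cover and write $z=\sum\varphi_Bz$. Let $\eps_1>0$ be a small
constant. On the balls where $\sup\eps\ge\eps_1$ we have $\ell\simeq\hh$, so their contributions to
\eqref{harm1} and \eqref{harm2} are bounded by means of $\|\hh w\|\lesssim\|\tau\|$. These balls include the
singular ones.

Let $B$ be any other ball. We map it onto $B_1$ by a dilation, multiplying $w$, $g$ and $G$ by its radius.
We freeze $\eps$ and $\theta$ at its centre. The mesh size is now $\simeq\eps$ on $B_3$. By the choice of
$\eps_1$, the numbers $\theta$ and $\eps/\theta$ are as small as we wish, and the wall faces meeting $B_2$
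are active. Let $J^2$ be the sum of $\|R_Fg-R_{F'}g\|_F^2$ over the adjacent pairs in $B_2$, and set
\[
 X=\|\tau\|_{B_2}+\|q\|_{B_2}+\|G\|_{B_2}+\theta^{m+3/2}\eps^{-m}J,\qquad
 \kappa=\eps^r\theta^{-r-1}\le\eps^\nu .
\]
We shall prove that
\begin{equation}\label{loc1}
 \|w\|_{B_1}\lesssim\theta^{-1}X,
\end{equation}
and that, if $G=0$, some $p^*\in H^1(B_1\cap\Omega)$ satisfies
\begin{equation}\label{loc2}
 \|w+\nabla p^*\|_{B_1}+\|q-p^*\|_{B_1}\lesssim\eps^\nu X .
\end{equation}
We have $b(\tau,q;\varphi_Bz)=(w+\nabla p^*,\varphi_Bz)-(q-p^*,\dv(\varphi_Bz))$. Scaling back and summing
over $B$ will therefore give \eqref{harm1} and \eqref{harm2}.

We treat a flat ball, and call $D$ the corresponding half-space. For an interior ball, take $D=\R^d$, skip
the next two steps and set $p_1=0$.

\step\emph{A negative norm of $g$.} Let $\zeta\in H^{3/2}(\partial D)$ be supported in $\Gamma_{1.9}$. It
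has an extension $Z$ supported in $B_{1.95}$ with $\partial_nZ=0$ and
$\|Z\|_{H^2}\lesssim\|\zeta\|_{H^{3/2}}$. Since $\dv w=0$ and $\Pi\nabla Z\in V_h$,
\begin{equation}\label{neg}
 \int_\Gamma g\,\zeta=(w,\nabla Z)=(w,\nabla Z-\Pi\nabla Z)+(q,\Delta Z)+(G,\Pi\nabla Z)
 \lesssim X\|Z\|_{H^2}.
\end{equation}

\step\emph{Smoothness of $g$ on the length $\theta$.} Let $\hat g$ be equal to $R_Fg$ on each face $F$, so
that $\pi\hat g=g$. Let $\tilde g$ be its convolution on $\partial D$ with a smooth kernel of radius $\eps$
that reproduces $\PP_{m-1}$. Within distance $\eps$ of $F$, the function $\hat g-R_Fg$ is on each face a sum
of boundedly many differences $R_{F'}g-R_{F''}g$ between nearby adjacent faces. Hence
\begin{equation}\label{moll}
 \|\hat g-\tilde g\|_{\Gamma_{1.9}}+\eps^m\|D^m\tilde g\|_{\Gamma_{1.9}}\lesssim J
 \le\eps^m\theta^{-m-3/2}X .
\end{equation}
Cover $\Gamma_{1.8}$ by the cubes $T$ of a grid of side $\theta$ in $\partial D$. Choose
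$P_T\in\PP_{m-1}$ with $\|\tilde g-P_T\|_{2T}\lesssim\theta^m\|D^m\tilde g\|_{2T}$, and put
$S^2=\sum\|P_T\|_T^2$. From $P_T-g=(P_T-\pi P_T)+\pi(P_T-\hat g)$ and \eqref{moll} we get
\[
 \Big(\sum_T\|P_T-g\|_T^2\Big)^{1/2}\lesssim\frac\eps\theta\,S+\theta^{-3/2}X .
\]
Let $\chi_T\ge0$ be scaled copies of one smooth bump, supported in $\frac12T$, and let
$\zeta=\sum\chi_TP_T$. Then $\|\zeta\|_{H^{3/2}}\lesssim\theta^{-3/2}S$, and \eqref{neg} gives
\[
 S^2\lesssim\int_\Gamma g\,\zeta+\sum_T\int_T(P_T-g)\chi_TP_T\lesssim\theta^{-3/2}XS+\frac\eps\theta\,S^2 .
\]
Thus $S\lesssim\theta^{-3/2}X$. The same bound follows for the $L^2$ norms of $g$ and $\tilde g$ on
$\Gamma_{1.8}$. By interpolation with \eqref{moll}, and because $\hat g-g=(1-\pi)\hat g$,
\begin{equation}\label{gsmooth}
 \|\tilde g\|_{H^j(\Gamma_{1.8})}\lesssim\theta^{-j-3/2}X\quad(0\le j\le m),\qquad
 \|\hat g-g\|_{\Gamma_{1.7}}\lesssim\kappa\,\theta^{-1/2}X .
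\end{equation}

\step\emph{Lifting of $g$.} Take a cutoff $\chi_1$ equal to $1$ on $\Gamma_{1.6}$ and supported in
$\Gamma_{1.7}$. Let $p_1$ solve $\Delta p_1=p_1$ in $D$ with $\partial_np_1=\chi_1\hat g$. By Fourier
transform, this problem maps $H^{j-3/2}(\partial D)$ to $H^j(D)$ for all $j\ge0$. By \eqref{neg} we have
$\|\chi_1g\|_{H^{-3/2}}\lesssim X$, and by interpolation $\|\chi_1g\|_{H^{-1/2}}\lesssim\theta^{-1}X$.
Writing $\hat g=g+(\hat g-g)$ we obtain
\begin{equation}\label{p1a}
 \|p_1\|_D\lesssim Y:=(1+\kappa\theta^{-1/2})X,\qquad\|p_1\|_{H^1(D)}\lesssim\theta^{-1}X .
\end{equation}
Writing instead $\hat g=\tilde g+(\hat g-\tilde g)$ splits $p_1$ into a part in $H^{r+1}$ and a part in
$H^{3/2}$. Then \eqref{interp}, \eqref{moll} and \eqref{gsmooth} give
\begin{equation}\label{p1b}
 \|(1-\Pi)\nabla p_1\|_{B_2}+\|(1-\pi)p_1\|_{B_2}
 \lesssim\big(\eps^r\theta^{-r-1}+\eps^{m+1/2}\theta^{-m-3/2}\big)X\lesssim\kappa X .
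\end{equation}
On the elements meeting $B_2$ put $e=w-\Pi\nabla p_1$, $q_1=q+\pi p_1$ and $G_1=G+(1-\Pi)\nabla p_1$. Then
$e\cdot n=0$ on $\Gamma_{1.5}$, $\dv e=-\pi p_1$, and
\begin{equation}\label{eq1}
 (e,v)-(q_1,\dv v)=(G_1,v)\qquad\text{for $v\in V_h$ supported in $B_2$.}
\end{equation}
The inverse inequality and \eqref{p1a}, \eqref{p1b} give $\eps\|e\|_{B_{1.5}}\lesssim X$. So Lemma
\ref{le:cacc} yields $\|e\|_{B_{1.4}}\lesssim Y$. As $Y\lesssim\theta^{-1}X$, this proves \eqref{loc1}.

\step\emph{The remainder is almost a gradient.} Now let $G=0$. Then
$\|G_1\|_{B_2}+\eps Y\lesssim\eps^\nu X$. Take a radial cutoff $\chi$ equal to $1$ on $B_{1.2}$ and
supported in $B_{1.3}$. Solve in $D$, with homogeneous Neumann conditions,
\[
 (1-\Delta)p_2=\chi q_1-q_1\Delta\chi+2\nabla\chi\cdot e+\chi\dv e,\qquad
 (1-\Delta)\zeta=\chi q_1-p_2 .
\]
We have $\|p_2\|_{H^2}\lesssim Y$ and $\|\zeta\|_{H^2}\lesssim\|\chi q_1-p_2\|_D$. The field
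$y=\chi\nabla\zeta-\zeta\nabla\chi$ is in $H^1$ and has zero normal trace. It satisfies
$\dv y=\chi\Delta\zeta-\zeta\Delta\chi$ and $(e,y)=-(2\nabla\chi\cdot e+\chi\dv e,\zeta)$. Using \eqref{eq1}
with $v=\Pi y$,
\begin{align*}
 \|\chi q_1-p_2\|_D^2&=\int_D(\chi q_1-p_2)(1-\Delta)\zeta=(e,y)-(q_1,\dv y)\\
 &=(e,y-\Pi y)+(G_1,\Pi y)\lesssim\eps^\nu X\,\|\zeta\|_{H^2}.
\end{align*}
Hence $\|q_1-p_2\|_{B_{1.2}}\lesssim\eps^\nu X$. The pair $e_2=e+\Pi\nabla p_2$, $q_2=q_1-\pi p_2$ satisfies
\eqref{eq1} with right-hand side $G_1-(1-\Pi)\nabla p_2$. On $B_{1.1}$ the equation for $p_2$ gives
$\dv e_2=-q_2$. A second use of Lemma \ref{le:cacc} shows that $\|e_2\|_{B_1}\lesssim\eps^\nu X$. With
$p^*=p_2-p_1$ we have
\[
 w+\nabla p^*=e_2-G_1+(1-\Pi)\nabla p_2,\qquad q-p^*=(q_1-p_2)+(1-\pi)p_1,
\]
and \eqref{loc2} follows.
\end{proof}

\section{Stability}

We give $V_h$ the discrete $H^1$ norm
\[
 \|v\|_V=\|\dv v\|+\inf_{v^*\in H^1(\Omega)^d}
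 \Big(\|\hh^{-1}(v-v^*)\|+\|\nabla v^*\|+\|\ell^{-1}v^*\|\Big).
\]
It dominates $\|\ell^{-1}v\|$. Let $\Omega^c=\R^d\setminus\overline\Omega$. For $y\in H^1(\R^d)$ we have,
uniformly in $L$,
\begin{gather}
 \|\lambda^{-1/2}y\|_\Gamma\lesssim\|\nabla y\|_D+\|\lambda^{-1}y\|_D
 \qquad(D=\Omega\text{ or }\Omega^c),\label{trace}\\
 \|\lambda^{-1}y\|\lesssim\|\nabla y\|+\|\lambda^{-1/2}y\|_\Gamma .\label{hardy}
\end{gather}
The first inequality is the $W^{1,1}$ trace theorem applied to $|y|^2/\lambda$. For the second, note that
$\lambda\gtrsim\lambda(x_0)+\xi$ at height $\xi$ above a point $x_0\in\Gamma$ in a Lipschitz chart. On each
vertical segment we apply Hardy's inequality $\int y^2/(a+\xi)^2\le2y(0)^2/a+4\int y'^2$ with
$a=\lambda(x_0)$. Away from $\Gamma$ we use Friedrichs' inequality.

For a ball $B$ of a $\lambda$-cover, let $\Sigma(B)$ be the set of $\tau\in\Sigma_h$ supported in $2B$. If
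$B$ is flat, we also require the tangential trace of $\tau$ (its trace if $d=2$) to vanish on $\Gamma$. Thus
$g(\tau)=0$ on $\Sigma(B)$ unless $B$ is singular.

\begin{lemma}[Local Gaffney inequality]\label{le:gaf}
Let $v\in V_h$ and $a_B=\sup\{(v,\curl\tau):\tau\in\Sigma(B),\ \|\tau\|\le1\}$. There is
$v_B\in H^1(B\cap\Omega)^d$ such that, uniformly in $L$,
\[
 \frac{\|v-v_B\|_B}{h\lambda_B^{1-\mu}}+\|\nabla v_B\|_B+\frac{\|v_B\|_B}{\lambda_B}
 \lesssim a_B+\|\dv v\|_{2B}+\frac{\|v\|_{2B}}{\lambda_B}.
\]
\end{lemma}

\begin{proof}
Dilate $B$ onto $B_1$ and call $A$ the right-hand side. The elements meeting $B_3$ have diameter
$\lesssim\delta:=h\lambda_B^{-\mu}$. We may assume $\delta$ small, since otherwise $v_B=0$ will do.

If $B$ is flat, reflect the elements meeting $B_2$ across the wall. Extend $v$ with even tangential and odd
normal components. For a test field $\tau$ on the doubled mesh, only its part with odd tangential and even
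normal components (its odd part if $d=2$) contributes to $(v,\curl\tau)$. This part has zero tangential
trace. So the flat case reduces to the interior one, and from now on all $\tau\in\Sigma_h$ supported in
$B_2$ are admissible.

\step Let $\chi$ be a cutoff equal to $1$ on $B_{1.1}$ and supported in $B_{1.2}$. Put $y=\Pi(\chi v)$. Then
$y\in V_h$, $y=v$ on $B_1$, and $\|y\|+\|\dv y\|\lesssim A$. For every $\tau\in\Sigma_h$,
\[
 (y,\curl\tau)=(y-\chi v,\curl\tau)+(v,\chi\curl\tau-\curl I(\chi\tau))+(v,\curl I(\chi\tau)).
\]
By \eqref{super} and the inverse inequality, this is $\lesssim A\|\tau\|_{B_{1.3}}$. Hence there is
$\sigma\in L^2(\Omega)$, supported in $\overline B_{1.3}$, with $\|\sigma\|\lesssim A$ and
$(y,\curl\tau)=(\sigma,\tau)$ for all $\tau\in\Sigma_h$.

\step Extend $y$ and $\sigma$ by zero to $\R^d$. Let $\sigma_0$ be the $L^2(\R^3)$ projection of $\sigma$
onto divergence-free fields if $d=3$, and $\sigma_0=\sigma$ if $d=2$. With $\mathcal L=(1-\Delta)^{-1}$ on
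$\R^d$, set
\[
 \phi=\mathcal L(\rot y-\sigma_0),\qquad y^*=\mathcal L(y-\nabla\dv y+\curl\sigma_0).
\]
Then $y=y^*+\curl\phi$, and $\|y^*\|_{H^1}+\|\phi\|_{H^1}\lesssim A$, with norms on $\R^d$. It is enough to
prove that $\|\phi\|_{H^1}\lesssim\delta A$, for then we can take $v_B=y^*$. Since $\curl\phi$ is piecewise
$H^1$, the interpolant $I\phi$ exists, and $\xi:=\curl(\phi-I\phi)=\Pi y^*-y^*$. For $d=3$, $\phi$ is
divergence free. Therefore
\begin{equation}\label{phi}
 \|\phi\|_{H^1}^2=(y,\curl\phi)-(\sigma,\phi)=(y,\xi)-(\sigma,\phi-I\phi).
\end{equation}

\step Only elements contained in $B_2$ matter. Let $c_K$ be the mean of $y$ on $K$, and let
$E_K=\|\nabla\phi\|_K+\delta\|\nabla y^*\|_K$. The Poincar\'e, inverse and trace inequalities give
\[
 \|y-c_K\|_K+h_K\|\nabla y\|_K+h_K^{1/2}\|y^*-c_K\|_{\partial K}\lesssim E_K .
\]
By \eqref{interp}, $\|\phi-I\phi\|_K\lesssim\delta E_K$ and
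$\|\xi\|_K+h_K^{1/2}\|\xi\|_{\partial K}\lesssim\delta\|\nabla y^*\|_K$. The field $\xi$ is divergence free
and has zero flux through every face $F$. So, with $x_F$ the centre of $F$,
\[
 \int_K\xi=\sum_{F\subset\partial K}\int_F(\xi\cdot n_K)(x-x_F).
\]
Summing by parts, we find
\[
 (y,\xi)=\sum_K\int_K(y-c_K)\cdot\xi+\sum_F[c]_F\cdot\int_F(\xi\cdot n_F)(x-x_F),
\]
where $[c]_F$ is the jump of $c_K$ across $F$, and $[c]_F=c_K$ on a wall face. Now
$h_F^{1/2}\|[c]_F\|_F\lesssim E_K+E_{K'}$ on a face shared by $K$ and $K'$, and
$h_F^{1/2}\|[c]_F\|_F\lesssim E_K+\delta^{1/2}\|y^*\|_F$ on a wall face. Since $y^*=-\curl\phi$ outside
$\Omega$, the exterior trace inequality gives
\[
 \delta^{1/2}\|y^*\|_\Gamma\lesssim\|y^*\|_{\Omega^c}+\delta\|\nabla y^*\|_{\Omega^c}
 \lesssim\|\phi\|_{H^1}+\delta A .
\]
Thus \eqref{phi} implies $\|\phi\|_{H^1}^2\lesssim(\|\phi\|_{H^1}+\delta A)\,\delta A$, as required.
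\end{proof}

\begin{theorem}[Inf-sup condition]\label{th:infsup}
There is $h_0>0$ such that, for $h\le h_0$ and $v\in V_h$,
\begin{gather}
 \|v\|_V\lesssim\|\dv v\|+\sup_{\tau\in\Sigma_h}\frac{(v,\curl\tau)}{\|\tau\|_\Sigma},\label{is1}\\
 \|v\|\lesssim\|\dv v\|+\sup_{\tau\in\Sigma_h}\frac{(v,\curl\tau)}{\|\tau\|_\Sigma+\|\curl\tau\|}.\label{is2}
\end{gather}
\end{theorem}

\begin{proof}
Call $A$ the right-hand side of \eqref{is1}. We use $\lambda=\rho+L\ell_0$ and a number
$\eta\in(0,1/8)$. Both $L$ and $\eta$ will be fixed independently of $h$, and any dependence on them is
shown. Note that $\hh\le h\lambda^{1-\mu}\le L^{-\mu}\lambda$.

\step\emph{Gluing.} Let $\tau_B$ realize $a_B$, and let $\tau=\sum a_B\tau_B$. Only singular balls
contribute to $g(\tau)$, and $\eps\ge(4L)^{-\mu}$ on their doubles. By \eqref{int3},
$\|\tau\|_\Sigma^2\le C_L\sum a_B^2$. As $\sum a_B^2=(v,\curl\tau)$, we get $\sum a_B^2\le C_LA^2$. By Lemma
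\ref{le:gaf}, the field $v^*=\sum\varphi_Bv_B$ satisfies
\begin{equation}\label{glue}
 \Lambda:=\Big\|\frac{v-v^*}{h\lambda^{1-\mu}}\Big\|+\|\nabla v^*\|+\|\lambda^{-1}v^*\|
 \le C_LA+C\|\lambda^{-1}v\| .
\end{equation}
It remains to bound the last term. We do this with smooth test fields.

\step\emph{Regularization.} Cover $\R^d$ by balls $O_j=B(x_j,\lambda_j/8)$, $\lambda_j=\lambda(x_j)$, whose
triples have bounded overlap. Take a subordinate partition of unity $(\varphi_j)$ with
$|\nabla\varphi_j|\lesssim1/\lambda_j$, and even mollifiers $\varrho_j$ of radius $\eta\lambda_j$. Extend
$v$ by zero, and set
\[
 y=\sum_j\varphi_j\,(\varrho_j*v),\qquad E^2=\sum_j\lambda_j^{-2}\|\varrho_j*v-v\|_{O_j}^2 .
\]
For $\psi\in H^1(\Omega)$ extended by zero and $|a|\lesssim1$,
\[
 \|\psi(\cdot+a)-\psi\|^2_{\R^d}\lesssim|a|^2\|\nabla\psi\|^2+|a|\,\|\psi\|\,\|\psi\|_{H^1(\Omega)} .
\]
The last term bounds the integral of $|\psi|^2$ over the strip of width $|a|$ along $\Gamma$. We apply this
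to $v^*$, cut off between $2O_j$ and $3O_j$. Since $\|\lambda^{-1}(v-v^*)\|\le L^{-\mu}\Lambda$, we obtain
\begin{equation}\label{E}
 \|\lambda^{-1}(y-v)\|_{\R^d}\lesssim E\lesssim(\eta^{1/2}+L^{-\mu})\,\Lambda .
\end{equation}
Because $\sum\nabla\varphi_j=0$, the fields $\dv y-\sum\varphi_j(\varrho_j*\dv v)$ and
$\rot y-\sum\varphi_j\rot(\varrho_j*v)$ have $L^2(\R^d)$ norms $\lesssim E$. For $\|\zeta\|_{\R^d}=1$,
\[
 \int_{\R^d}\zeta\cdot\sum_j\varphi_j\rot(\varrho_j*v)=(v,\curl\tau),\qquad
 \tau=\sum_j\varrho_j*(\varphi_j\zeta).
\]
The $j$-th term of $\tau$ is supported in $2O_j$, and its derivatives of order $i$ are bounded by
$C_\eta\lambda_j^{-i-d/2}\|\zeta\|_{O_j}$. So $\Wn{\lambda^iD^i\tau}_\lambda\le C_\eta$ for $i\le m+1$. By
\eqref{int2}, \eqref{commute} and \eqref{interp},
\[
 (v,\curl\tau)=(v,\curl I\tau)+(v,(1-\Pi)\curl\tau)\le C_\eta\big(A+L^{-\mu}\|\lambda^{-1}v\|\big).
\]

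\step\emph{Absorption.} On $\R^d$ we have $\|\nabla y\|^2=\|\dv y\|^2+\|\rot y\|^2$. Also $y=y-v$ outside
$\Omega$. Hence \eqref{hardy}, \eqref{trace} with $D=\Omega^c$, \eqref{E} and \eqref{glue} give
\begin{align*}
 \|\lambda^{-1}v\|&\le C\big(\|\nabla y\|_{\R^d}+E\big)\\
 &\le C_\eta\big(A+L^{-\mu}\|\lambda^{-1}v\|\big)
 +C(\eta^{1/2}+L^{-\mu})\big(C_LA+\|\lambda^{-1}v\|\big).
\end{align*}
We fix $\eta$ small, then $L$ large, then $h_0$ so that $L\ell_0\le1$. This yields
$\|\lambda^{-1}v\|\lesssim A$. Now $\lambda\simeq\ell$, and \eqref{glue} proves \eqref{is1}.

\step\emph{Proof of \eqref{is2}.} If it failed for every $h_0$, there would be fields $v_h$ of norm one, with
$h\to0$, for which the right-hand side tends to zero. We use the discrete Hodge decomposition with
homogeneous boundary conditions. It splits $v_h$ orthogonally into the curl of a field $\psi_h\in\Sigma_h$
with zero tangential trace, a discrete gradient $v_h'$, and a discrete cohomology field $k_h$. By
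\cite[Theorems 3.5 and 3.6]{AFW} and \cite{CW}, we may take $\|\psi_h\|\lesssim\|\curl\psi_h\|$, we have
$\|v_h'\|\lesssim\|\dv v_h\|$, and the distance from $k_h$ to the finite-dimensional space
$\{k\in H_0(\dv):\dv k=0,\ \rot k=0\}$ tends to zero. Since $|\psi_h|_s=0$, both $\curl\psi_h$ and $v_h'$
tend to zero. So a subsequence of $v_h$ converges to such a field $k$, of norm one. Testing with $I\tau$ and
using \eqref{int2}, we get $(k,\curl\tau)=0$ for every smooth $\tau$ on $\R^d$. The zero extension of $k$ is
then divergence free and irrotational in $\R^d$. Hence $k=0$, a contradiction.
\end{proof}

From now on $h\le h_0$.

\begin{prop}[Existence and uniqueness]\label{pr:ex}
Problem \eqref{scheme} has a unique solution.
\end{prop}

\begin{proof}
The system is square. If $f=0$, the pair $(\omega_h,p_h)$ is discrete harmonic. Using it as a test pair
gives $\omega_h=0$. Then $p_h=0$ by Theorem \ref{th:harm}, and $u_h=0$ by Theorem \ref{th:infsup}.
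\end{proof}

\section{Error estimates}

\subsection{A general bound}

Let $(\omega,p,u)$ solve \eqref{pb} and put $z=u-\Pi u$. For $\sigma\in\Sigma_h$ define
\begin{gather*}
 \mathcal R(\sigma)=\sup_{v\in V_h}\frac{(f,v)-b(\sigma,p;v)}{\|v\|_V},\\
 \mathcal E(\sigma)=\|\omega-\sigma\|+|\sigma|_s+\mathcal R(\sigma)
 +\big\|\eps^\nu\big(\ell^{-1}|z|+|\dv z|\big)\big\| .
\end{gather*}

\begin{prop}[The approximation error bounds the error]\label{pr:err}
For every $\sigma\in\Sigma_h$,
\[
 \|\omega-\omega_h\|+|\omega_h|_s+\|\pi p-p_h\|\lesssim\mathcal E(\sigma),\qquad
 \|u-u_h\|_{H(\dv)}\lesssim\mathcal E(\sigma)+\|z\|_{H(\dv)} .
\]
\end{prop}

\begin{proof}
By \eqref{is1} and duality there is $(\sigma',p')\in\Sigma_h\times Q_h$ with
\[
 b(\sigma',p';v)=(f,v)-b(\sigma,\pi p;v)\quad\forall v\in V_h,\qquad
 \|\sigma'\|_\Sigma+\|p'\|\lesssim\mathcal R(\sigma).
\]
The pair $\tau=\omega_h-\sigma-\sigma'$, $q=p_h-\pi p-p'$ is discrete harmonic. So \eqref{scheme} and
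\eqref{pb} give
\[
 (\omega_h,\tau)+s(\omega_h,\tau)+t(p_h,q)=0,\qquad(\omega,\tau)+t(p,q)=b(\tau,q;u)=b(\tau,q;z).
\]
Subtracting, we obtain
\[
 \|\tau\|_\Sigma^2+t\|q\|^2=(\omega-\sigma-\sigma',\tau)-s(\sigma+\sigma',\tau)-t(p',q)-b(\tau,q;z).
\]
By Theorem \ref{th:harm}, $\|q\|\lesssim\|\tau\|$ and the right-hand side is
$\lesssim\mathcal E(\sigma)\|\tau\|_\Sigma$. This proves the first estimate. Next, $v=\Pi u-u_h$ satisfies
$\dv v=t(p_h-\pi p)$ and
\[
 (v,\curl\phi)=(\omega-\omega_h,\phi)-s(\omega_h,\phi)-(z,\curl\phi)\qquad\forall\phi\in\Sigma_h .
\]
The second estimate follows from \eqref{is2}.
\end{proof}

To estimate $\mathcal R$ we shall use, for $\tau\in C^{m+1}(\overline\Omega)$ and $v\in V_h$,
\begin{equation}\label{res}
 |(\curl(\tau-I\tau),v)|\lesssim\mathcal I(\tau)\,\|v\|_V .
\end{equation}
This follows by writing $v=(v-v^*)+v^*$, integrating the second part by parts, and applying \eqref{trace} to
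the boundary term.

\subsection{Smooth solutions}

\begin{theorem}[Convergence for smooth solutions]\label{th:smooth}
Assume that $M=\|u\|_{C^{m+2}(\overline\Omega)}+\|p\|_{C^r(\overline\Omega)}$ is finite. For every
$\mu\in(0,1]$, and in particular on quasi-uniform meshes,
\[
 \|\omega-\omega_h\|+\|u-u_h\|_{H(\dv)}+\|p-p_h\|+\|\theta\ell\curl(\omega-\omega_h)\|\lesssim h^rM .
\]
If $\mu<r/(r+\nu)$, then moreover, with $\alpha$ given by \eqref{alpha},
\[
 \|\omega-\omega_h\|+\|\pi p-p_h\|\lesssim h^\alpha M .
\]
\end{theorem}

\begin{proof}
Take $\sigma=I\omega$. Then $(f,v)-b(\sigma,p;v)=(\curl(\omega-I\omega),v)$. By \eqref{res}, the first three
terms of $\mathcal E(\sigma)$ are $\lesssim\mathcal I(\omega)$. We have $\hh\lesssim h$ and
$\Wn{1}_\ell\lesssim1$. Also $\theta^{m+3/2}\ell^{m+1}\lesssim h^{\beta(m+3/2)}$, because
$\beta(m+3/2)<m+1$. So \eqref{int1} gives $\mathcal I(\omega)\lesssim h^\alpha M$.

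Next, $|z|+|\dv z|+|p-\pi p|\lesssim\hh^rM$. The last term of $\mathcal E(\sigma)$ is thus
$\lesssim\|\eps^\nu\hh^r\ell^{-1}\|M$. Since $|\{\rho<a\}\cap\Omega|\lesssim a^2$,
\[
 \|\eps^\nu\ell^{-1}\|=h^\nu\|\ell^{-1-\mu\nu}\|\lesssim h^\nu\ell_0^{-\mu\nu}=1,
\]
and this term is always $\lesssim h^rM$. If $\mu<r/(r+\nu)$, we have the better bound
\[
 \|\eps^\nu\hh^r\ell^{-1}\|=h^{r+\nu}\|\ell^{\,r-\mu(r+\nu)-1}\|\lesssim h^{r+\nu}.
\]
Proposition \ref{pr:err} now gives all the estimates except the one on the curl. For that one, apply
\eqref{harm1} to $(\omega_h-I\omega,\,p_h-\pi p)$ with $G=\curl(\omega-I\omega)$.
\end{proof}

\begin{rem}
The condition $\mu<r/(r+\nu)$ is compatible with \eqref{count}, so the grading changes the number of
unknowns only by a bounded factor. At a fixed distance from $\mathcal S$, and up to the wall, the vorticity
converges in $H(\curl)$ with order $r-\beta$ at least. For the term \eqref{low} this order is $3/5$. In the
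plane the discrete Sobolev inequality then gives uniform convergence of the wall vorticity away from the
corners.
\end{rem}

\subsection{Singular solutions}

On a polytope the solution is in general not smooth, even if $f$ is. The next result assumes nothing about
the solution.

\begin{theorem}[Convergence for smooth forces]\label{th:sing}
Let $f\in H^{m+2}(\Omega)^d$ and $U=|\nabla u|+|p|+\sum_{j=0}^{m+2}\ell^{j+1}|D^jf|$. Then
\begin{equation}\label{sing1}
 \|\omega-\omega_h\|+\|\pi p-p_h\|\lesssim\|\eps^\alpha U\|,\qquad
 \|u-u_h\|_{H(\dv)}+\|p-p_h\|\lesssim\|\eps^rU\| .
\end{equation}
In particular, if $\mu\alpha<1/2$,
\begin{equation}\label{sing2}
 \|\omega-\omega_h\|\lesssim h^\alpha\|f\|_{H^{m+2}},\qquad
 \|u-u_h\|_{H(\dv)}+\|p-p_h\|\lesssim h^r\|f\|_{H^{m+2}} .
\end{equation}
\end{theorem}

\begin{proof}
Take an $\ell$-cover. On its interior and flat balls, local elliptic regularity (see \cite[Chapter IV]{Ga}
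for $t=0$) and Sobolev's embedding give, after scaling,
\begin{equation}\label{reg}
 \lambda_B^{d/2+j}\sup_{B\cap\overline\Omega}\big(|D^{j+1}u|+|D^jp|\big)\lesssim\|U\|_{2B},
 \qquad0\le j\le m+1 .
\end{equation}
Let $\chi$ be smooth, equal to $0$ for $\rho\le4\ell_0$ and to $1$ for $\rho\ge5\ell_0$, with
$|D^j\chi|\lesssim\ell^{-j}$. It vanishes on the singular balls. We take $\sigma=I(\chi\omega)$.

\step By \eqref{int1} and \eqref{reg}, $\mathcal I(\chi\omega)\lesssim\|\eps^\alpha U\|$. With
$f_0=f-\curl(\chi\omega)-\nabla(\chi p)$ we have
\[
 (f,v)-b(\sigma,p;v)=(\curl(\chi\omega-\sigma),v)+(f_0,v)+((1-\chi)p,\dv v).
\]
By \eqref{pb}, the functions $\ell f_0$, $(1-\chi)p$ and $(1-\chi)\omega$ are pointwise $\lesssim U$. They
are supported in $\{\rho\le5\ell_0\}$, where $\eps\simeq1$. Together with \eqref{res} this gives
$\|\omega-\sigma\|+|\sigma|_s+\mathcal R(\sigma)\lesssim\|\eps^\alpha U\|$.

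\step Note that $\dv z=-t(p-\pi p)$. On an element $K$ that meets a singular ball, $\eps\simeq1$ and
$\|\ell^{-1}z\|_K+\|p-\pi p\|_K\lesssim\|U\|_K$. On any other element,
\[
 \ell^{-1}|z|+|p-\pi p|\lesssim\eps^r\sup_K\big(\ell^{r-1}|D^ru|+\ell^r|D^rp|\big).
\]
Summing as in \eqref{sup} and using \eqref{reg}, we get
$\|\eps^a(\ell^{-1}|z|+|p-\pi p|)\|\lesssim\|\eps^{r+a}U\|$ for $a=0$ and $a=\nu$. So
$\mathcal E(\sigma)\lesssim\|\eps^\alpha U\|$, and Proposition \ref{pr:err} proves \eqref{sing1}.

\step On a Lipschitz domain, $\|u\|_{H^{1+a}}+\|p\|_{H^a}\lesssim\|f\|$ for $0\le a<1/2$; see \cite{MW} for
$t=0$ and \cite{JK} for $t=1$. For the same $a$ we have
$\|\dist(\cdot,\Gamma)^{-a}\phi\|\lesssim\|\phi\|_{H^a}$ \cite[Section 1.4.4]{Gr}. Hence
$\|\ell^{-a}U\|\lesssim\|f\|_{H^{m+2}}$. Since $\eps^\alpha=h^\alpha\ell^{-\mu\alpha}$ and $r\le\alpha$,
this gives \eqref{sing2}.
\end{proof}

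\begin{rem}
For $d=3$, $r=1$, the term \eqref{low} and $\mu=2/5$, all three errors are $\mathcal O(N^{-1/3})$ on every
Lipschitz polyhedron. For $d=2$, $r\ge2$, the parameters of Remark \ref{rem:par} and $\mu<1/(2r+2)$, the
vorticity error is $\mathcal O(N^{-(r+1)/2})$ and the other two are $\mathcal O(N^{-r/2})$, on every
Lipschitz polygon. These are the rates of best approximation of smooth functions by the spaces used.
\end{rem}

\subsection{Convex polygons}

We finish with the setting of \cite{DSS} and \cite{AFG}: a convex polygon with quasi-uniform meshes. Here
the higher order needs no grading, provided the wall term keeps its full strength up to the corners. We
replace $\ell$ by the constant $1$, and set $\eps=\hh=h$ and $\theta=h^\beta$. In Definition \ref{def:s} all
wall faces are active, and the patches $\Delta_F$ are cut at the ends of their side.

\begin{theorem}[Full order on quasi-uniform meshes]\label{th:convex}
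In this setting, let $a=r+1$ if $r\ge2$, and let $a\in(1,2)$ be arbitrary if $r=1$. One can choose $\beta$
and $m$, depending only on $\Omega$, $r$ and $a$, so that for small $h$ and $M$ as in Theorem
\ref{th:smooth},
\[
 \|\omega-\omega_h\|+h\|\nabla(\omega-\omega_h)\|\lesssim h^aM,\qquad
 \|u-u_h\|_{H(\dv)}+\|p-p_h\|\lesssim h^rM .
\]
\end{theorem}

\begin{proof}
Propositions \ref{pr:ex} and \ref{pr:err} rest on \eqref{is1}, \eqref{is2}, \eqref{harm2} and the bound
$\|q\|\lesssim\|\tau\|$. The proofs of this bound and of \eqref{is2} are unchanged. We check the other two,
with a new value of $\nu$.

\step Write $v\in V_h$ as $\curl\psi_h+v'$, where $\psi_h\in\Sigma_h\cap H^1_0$ and $v'$ is orthogonal to all
such curls. Let $A$ be the right-hand side of \eqref{is1}. As $s$ vanishes on $\Sigma_h\cap H^1_0$, $\psi_h$
is the Galerkin approximation of a Dirichlet problem whose datum has $L^2$ norm at most $A$. The field $v'$
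is the Raviart-Thomas flux for the homogeneous Neumann problem with datum $\dv v$. Both problems are $H^2$
regular. So $v$ lies within $ChA$, in $L^2$, of a field of $H^1$ norm $\lesssim A$. This is \eqref{is1}.

\step Let $\mathcal Ng$ be the function with mean zero, constant Laplacian and normal derivative $g$. The
operator $\mathcal N$ maps $L^2(\Gamma)$ to $H^{3/2}(\Omega)$ \cite{JK2}. By convexity there is
$\delta_0\in(0,1/2)$ such that, for $0\le\delta\le\delta_0$, it maps data of class $H^{1/2+\delta}$ on each
side to $H^{2+\delta}(\Omega)$ \cite{Da,Gr}. We take $\delta=\delta_0$ if $r\ge2$, and $\delta=0$ if $r=1$.

Let $(\tau,q)$ be discrete harmonic, $w=\curl\tau$ and $X=\|\tau\|_\Sigma$. We repeat on each whole side the
steps leading to \eqref{moll} and \eqref{gsmooth}. To define $\tilde g$, continue $\hat g$ beyond the
ends by its end polynomials. For the cubes $T$, use a partition of the side into equal intervals of length
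$\simeq\theta$. In \eqref{neg} use $Z=\zeta(x_1)\chi(x_2/\theta)$, where $x_1,x_2$ are tangential and normal
coordinates and $\chi$ is a cutoff with small support, equal to $1$ near $0$. This $Z$ vanishes near the
other sides, and $\|Z\|_{H^2}\lesssim\theta^{-3/2}S$. We obtain on each side
\[
 \|\tilde g\|_{H^{1/2+\delta}}\lesssim\theta^{-2-\delta}X,\qquad
 \|\hat g-\tilde g\|_{L^2}\lesssim h^m\theta^{-m-3/2}X .
\]
Since $\int_\Gamma\hat g=\int_\Gamma g=0$, the function $p^*=-\mathcal N\hat g$ is harmonic. As in
\eqref{p1b},
\[
 \|(1-\Pi)\nabla p^*\|+\|(1-\pi)p^*\|\lesssim h^{1+\delta}\theta^{-2-\delta}X .
\]
The field $e=w+\Pi\nabla p^*$ belongs to $V_h$ and is divergence free. So $(w,e)=(\nabla p^*,e)=0$, and
$\|e\|\le\|(1-\Pi)\nabla p^*\|$. Moreover $(q-\pi p^*,\dv v)=(w+\nabla p^*,v)$ for $v\in V_h$, whence
$\|q-\pi p^*\|\lesssim\|w+\nabla p^*\|$. As $b(\tau,q;z)=(w+\nabla p^*,z)-(q-p^*,\dv z)$, we obtain
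\eqref{harm2} with $\nu=1+\delta-\beta(2+\delta)$.

\step The proofs of \eqref{int1} and \eqref{res} now give
\[
 \mathcal E(I\omega)\lesssim\big(h^{r+1}+h^{\beta(m+3/2)}+h^{r+\nu}\big)M .
\]
Choose $\beta>0$ so small that $r+\nu\ge a$, and then $m$ so large that $\beta(m+3/2)\ge a$. Proposition
\ref{pr:err} and the inverse inequality applied to $\omega_h-I\omega$ complete the proof.
\end{proof}

\section{Conclusion}

The accuracy that the vorticity-velocity-pressure scheme loses at a no-slip wall can be recovered at the
wall alone, with the same unknowns and without computing any harmonic function. The basic term gives order
$r$ in two and three dimensions, and wider stencils give the vorticity its full order $r+1$ for complete
polynomials of degree $r\ge2$. With meshes graded towards corners and edges, neither convexity nor
smoothness of the solution is needed.

For $r=1$ our exponent tends to $2$ as the stencil widens, but does not reach it. The paper contains no
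numerical experiments. The weights $\gamma_F$ of the wide stencils are large, and their effect on
conditioning remains to be studied, as does the extension to the Navier-Stokes equations.

\end{document}
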